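\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Absence of Lavrentiev's Gap\\ for Scalar Problems under a Balance Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borowski, Bousquet, Chlebicka, Lledos and Miasojedow proved that the scalar Dirichlet problem for
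\[
u\mapsto\int_\Omega f(x,u,\nabla u)\dd x
\]
has no Lavrentiev gap between Sobolev and Lipschitz functions if the oscillation of $f$ in $x$ is balanced against its growth in $\nabla u$. They assume neither convexity in $u$ nor a doubling condition. We give a short proof of their theorem in its full generality. The approximations are local quantiles of $u$, and we show that the gradient of a quantile is an average of $\nabla u$ over a single level set of $u$. This yields both the convergence of the gradients and an integrable majorant of the energy densities. The boundary datum is recovered by taking one maximum and one minimum. The proof uses no parametric functional, no geometric measure theory, no semicontinuity theorem and no partition of unity.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\Omega\subset\rn$, $N\ge1$, be a bounded Lipschitz open set, let $f:\Omega\times\R\times\rn\to[0,\infty)$ be a Carath\'eodory function, and put
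\[
E_\Omega(u)\coloneqq\int_\Omega f(x,u,\nabla u)\dd x\,.
\]
A Lavrentiev gap occurs at a Sobolev function $u$ of finite energy when $u$ cannot be approximated, in norm and in energy at once, by Lipschitz functions with the same boundary values. The first examples, due to Lavrentiev~\cite{Lav} and Mani\`a~\cite{Mania}, are one-dimensional. For $N\ge2$, gaps already appear for the double phase integrand $|\xi|^p+a(x)|\xi|^q$, see~\cite{Zhikov,ELM}.

Since the work of Zhikov~\cite{Zhikov}, gaps have been excluded by conditions that compare $f$ with its infimum over a small ball, for gradients that are not too large in terms of the radius. When $f(x,t,\xi)$ does not depend on $t$, or is jointly convex in $(t,\xi)$, such conditions can be combined with mollification and Jensen's inequality, see for instance~\cite{BCM,BMT}. This argument breaks down without convexity in $t$. Bousquet~\cite{Bou} overcame the difficulty for autonomous integrands by passing to a parametric problem for subgraphs. Borowski, Bousquet, Chlebicka, Lledos and Miasojedow~\cite{BBCLM} extended his method to integrands depending on all three variables. Related recent papers study relaxation without convexity in the gradient~\cite{Bertin,BH} and approximation by bounded functions~\cite{BMT26}. We know of no proof of the main theorem of~\cite{BBCLM} other than the original one, and our purpose is to give a much simpler one.

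\medskip
\noindent\textbf{Main result.}
Fix $p\in[1,\infty)$ and a Lipschitz function $\vp:\rn\to\R$. We write $W^{1,p}_\vp(\Omega)$ for the functions in $W^{1,p}(\Omega)$ with trace $\vp$, and $W^{1,\infty}_\vp(\Omega)$ for the Lipschitz functions equal to $\vp$ on $\partial\Omega$. For an open ball $B$ that meets $\Omega$, let
\[
f_B^-(t,\xi)\coloneqq\essinf_{y\in B\cap\Omega}f(y,t,\xi)\,,
\]
and let $(f_B^-(t,\cdot))^{**}$ be the greatest convex minorant of $f_B^-(t,\cdot)$. The balance condition of~\cite{BBCLM} is the following. To each $k=(k_1,k_2)\in(0,\infty)^2$ there corresponds $C_k>0$ such that, for a.e.\ $x\in\Omega$ and all $|t|<k_1$, $\xi\in\rn$, $\ve>0$,
\begin{equation}\label{H}\tag{$H^{\rm conv}$}
\begin{aligned}
&\big(f^-_{B(x,\ve)}(t,\cdot)\big)^{**}(\xi)+|\xi|^{\max(p,N)}\le k_2\ve^{-N}\\
&\hspace{3cm}\Longrightarrow\quad f(x,t,\xi)\le C_k\Big[\big(f^-_{B(x,\ve)}(t,\cdot)\big)^{**}(\xi)+1\Big]\,.
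\end{aligned}
\end{equation}
Let $p^*=Np/(N-p)$ if $p<N$, and let $p^*$ be any number in $[N,\infty)$ if $p\ge N$. The H\"older conjugate of $\vartheta$ is denoted by $\vartheta'$.

\begin{theorem}[{cf.\ \cite[Theorem~3]{BBCLM}}]\label{thm}
Let $\Omega\subset\rn$ be a bounded Lipschitz open set, and let the Carath\'eodory function $f:\Omega\times\R\times\rn\to[0,\infty)$ satisfy~\eqref{H}. If $N>1$, suppose also that, for some $\vartheta\in[1,\infty]$, $a\in L^\vartheta(\Omega)$ and $t_0>0$,
\begin{equation}\label{origin}
f(x,t,0)\le a(x)|t|^{p^*/\vartheta'}\qquad\text{for a.e.\ $x\in\Omega$ and all $|t|\ge t_0$}\,.
\end{equation}
Then every $u\in W^{1,p}_\vp(\Omega)$ with $E_\Omega(u)<\infty$ admits a sequence $(u_n)\subset W^{1,\infty}_\vp(\Omega)$ such that
\[
u_n\to u\ \text{ in }W^{1,p}(\Omega)\qquad\text{and}\qquad f(\cdot,u_n,\nabla u_n)\to f(\cdot,u,\nabla u)\ \text{ in }L^1(\Omega)\,.
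\]
In particular, $E_\Omega(u_n)\to E_\Omega(u)$. Condition~\eqref{origin} is not needed when $u$ is bounded.
\end{theorem}

\begin{remark}
The statement in~\cite{BBCLM} also assumes that $f$ is convex in $\xi$, and it is observed there that comparability with such an integrand is enough. We omit this assumption, since the proof uses only the convexity of $(f_B^-(t,\cdot))^{**}$.
\end{remark}

\noindent\textbf{Methods.}
A mollification of $u$ mixes gradients taken at different levels of $u$, whereas Jensen's inequality is available only at a fixed level. We therefore replace the mean of $u$ on $B(x,\ve)$ by a quantile. We take the distribution of the values of $u$ on this ball, add a small fixed measure $\nu$, and let $q_s(x)$ be the level at which the accumulated mass reaches~$s$.

This family of functions is not new. Up to the orientation of $s$ and the choice of the kernel, it consists of the generalized inverses of the mollified and tilted subgraph, which were introduced in~\cite{Bou} and used in~\cite{BBCLM}. The Lipschitz bound for $q_s$ and the selection of $s$ by averaging come from these papers. The idea of making $\nu$ dominate the distribution of the energy over the levels of $u$, so that~\eqref{H} becomes applicable, is taken from~\cite[Sections~5.3 and~7.1]{BBCLM}. For $\nu=0$ one obtains the median and quantile filters of image processing, see e.g.~\cite{EGL}. The simplification lies in the analysis of this family, and it has two parts.

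The first is a pointwise formula (Lemma~\ref{lem:grad}):
\begin{equation}\label{key}
\nabla q_s(x)=\int\nabla u\dd\pi_s\,,
\end{equation}
where $\pi_s$ has mass at most one and is carried by $B(x,\ve)\cap\{u=q_s(x)\}$, and $\int\pi_s\dd s$ is the uniform probability on $B(x,\ve)$. This formula is akin to the superposition theorem of Korda and R\'ios-Zertuche~\cite[Section~2]{KR}, which we do not use; here it follows by differentiating under an integral sign. After integration in $s$, formula~\eqref{key} bounds $|\nabla q_s(x)-\nabla u(x)|$ by an ordinary mollification error and a harmless term involving $\nu$. The same computation controls the energy density. So the gradients converge strongly, the constant $C_k$ affects only the size of an integrable majorant, and $\nu$ need not tend to zero. This replaces the convexified energy, the Reshetnyak theorems, the area and coarea formulas and the blow-up of level sets in~\cite[Sections~5--7]{BBCLM}. It also removes the reduction to superlinear integrands vanishing at $\xi=0$, and the passage from weak to strong convergence.

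The second part concerns the boundary. A fixed proportion of every small ball centred on $\partial\Omega$ lies well outside $\Omega$. If $u$ is extended by values suitably below $\vp$, then every low quantile is at most $\vp$ on $\partial\Omega$. This gives approximations $v_n\le\vp$ on $\partial\Omega$ and, by symmetry, approximations $w_n\ge\vp$ on $\partial\Omega$. Then $\max\{v_n,\min\{\vp,w_n\}\}$ has exactly the required boundary values. This replaces the extension of $f$, the boundary charts, the decentred kernels, the cut-offs and the gluing in~\cite[Sections~8 and~9]{BBCLM}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:quant} defines the quantiles and proves~\eqref{key}. Section~\ref{sec:onesided} gives the approximation with a one-sided boundary condition, and Theorem~\ref{thm} is deduced in Section~\ref{sec:proof}. Two elementary properties of $f$ are checked in the Appendix.

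\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|A|$ for the Lebesgue measure of a set, $\omega_N\coloneqq|B(0,1)|$, and $|\pi|$ for the total mass of a nonnegative measure $\pi$. The image of a measure $m$ under a map $u$ is $u_\#m$. We set $r_+\coloneqq\max\{r,0\}$ and $T_M(r)\coloneqq\max\{-M,\min\{r,M\}\}$. Integrable functions and weak gradients are always represented by Borel functions. For $v\in W^{1,p}(\Omega)$ we put
\[
e[v](x)\coloneqq f(x,v(x),\nabla v(x))+|\nabla v(x)|^p\,.
\]

\subsection{Standard facts}
We use the chain rule, the Sobolev embedding, Rademacher's theorem, Lebesgue points, and the locality of the gradient (see~\cite{EG}):
\begin{equation}\label{local}
\nabla v=\nabla w\ \text{ a.e.\ on }\{v=w\}\qquad\text{for }v,w\in W^{1,1}_{\rm loc}\,.
\end{equation}

Two properties of the Lipschitz set $\Omega$ are needed. First, if $u\in W^{1,p}_\vp(\Omega)$, then the extension of $u-\vp$ by zero belongs to $W^{1,p}(\rn)$. Second, there are $c,\ve_0\in(0,1)$ such that
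\begin{equation}\label{thick}
\big|\{y\in B(x,\ve):\dist(y,\Omega)\ge c\ve\}\big|\ge c\,|B(x,\ve)|\qquad\text{for all }x\in\partial\Omega,\ 0<\ve<\ve_0\,.
\end{equation}
Indeed, by the uniform exterior cone property, $B(x,\ve)\setminus\Omega$ contains a ball of radius $2r\ve$ for small $\ve$, with $r\in(0,1)$ depending only on $\Omega$. The concentric ball of radius $r\ve$ gives~\eqref{thick} with $c=r^N$.

Finally, we use the existence of conditional distributions~\cite[Theorem~5.3.1]{AGS}. Let $m$ be a Borel probability on $\rn$, let $u:\rn\to\R$ be Borel, and let $\lambda=u_\#m$. Then there are Borel probabilities $(\gamma_t)_{t\in\R}$ on $\rn$ such that, for every Borel set $A$, the map $t\mapsto\gamma_t(A)$ is Borel and
\begin{equation}\label{disint}
m(A)=\int\gamma_t(A)\dd\lambda(t)\,,\qquad\qquad\gamma_t(\{u\ne t\})=0\ \text{ for $\lambda$-a.e.\ }t\,.
\end{equation}

\section{Construction of the approximating family}\label{sec:quant}

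Neither $f$ nor $\Omega$ appears in this section. We fix $M,\delta>0$, put $J\coloneqq[-M,M]$, and consider
\begin{itemize}
\item a function $u\in W^{1,1}_{\rm loc}(\rn)$ with values in $J$,
\item a nonnegative function $g\in L^1(\rn)$ that vanishes on $\{\nabla u=0\}$.
\end{itemize}

\subsection{Local quantiles}
Define a finite measure $\nu$ on the Borel sets $A\subset J$ by
\begin{equation}\label{nu}
\nu(A)\coloneqq\delta|A|+\delta\int_{u^{-1}(A)}g\dd y\,.
\end{equation}
It has no atoms, because $\nabla u=0$, and hence $g=0$, a.e.\ on each set $\{u=t\}$. For $\ve>0$ and $x\in\rn$, let $m_x$ be the uniform probability on $B(x,\ve)$. For $s\in S\coloneqq(0,1+|\nu|)$, set
\[
\mu_x\coloneqq u_\#m_x+\nu\,,\qquad q_s(x)=q_s^\ve(x)\coloneqq\min\big\{t\in J:\mu_x([-M,t])\ge s\big\}\,.
\]
The minimum exists by the right continuity of $t\mapsto\mu_x([-M,t])$. The map $s\mapsto q_s(x)$ is nondecreasing, and for $t\in J$,
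\begin{equation}\label{inverse}
q_s(x)\le t\iff s\le\mu_x([-M,t])\,.
\end{equation}
Thus this map sends the Lebesgue measure on $S$ to $\mu_x$. In other words, for all $\Psi\in L^1(\mu_x)$,
\begin{equation}\label{law}
\int_S\Psi(q_s(x))\dd s=\int\Psi\dd\mu_x=\int\Psi(u)\dd m_x+\int\Psi\dd\nu\,.
\end{equation}

\begin{lemma}\label{lem:quant}
For all $x,x'\in\rn$ and $s,s'\in S$,
\begin{equation}\label{lip}
|q_{s'}(x')-q_s(x)|\le\frac{N}{\delta\ve}|x-x'|+\frac1\delta|s-s'|\,.
\end{equation}
If $|\nu|<s<1$, then $q_s^\ve\to u$ a.e.\ as $\ve\to0$.
\end{lemma}

\begin{proof}
For every Borel set $A\subset\rn$,
\[
m_x(A)-m_{x'}(A)\le\frac{|B(x,\ve)\setminus B(x',\ve)|}{|B(x,\ve)|}\le1-\Big(1-\frac{|x-x'|}\ve\Big)_+^N\le\frac N\ve|x-x'|\,.
\]
Let $t=q_s(x)$ and let $r$ be the right-hand side of~\eqref{lip}. If $t+r\le M$, then
\[
\mu_{x'}([-M,t+r])\ge\mu_{x'}([-M,t])+\delta r\ge s-\frac N\ve|x-x'|+\delta r\ge s'\,,
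\]
so $q_{s'}(x')\le t+r$. This inequality is trivial if $t+r>M$, and~\eqref{lip} follows by symmetry.

Now let $x$ be a Lebesgue point of $u$ and let $\rho>0$. Then $\eta_\ve\coloneqq m_x(\{|u-u(x)|\ge\rho\})\to0$ as $\ve\to0$. By~\eqref{inverse}, the inequality $q_s^\ve(x)\le u(x)-\rho$ implies $s\le\eta_\ve+|\nu|$, while $q_s^\ve(x)>u(x)+\rho$ implies $s>1-\eta_\ve$. If $|\nu|<s<1$, both are impossible for small $\ve$.
\end{proof}

\subsection{The gradient of a quantile}

\begin{lemma}\label{lem:grad}
Fix $\ve>0$. For a.e.\ $x\in\rn$ there is a Borel family $(\pi_s)_{s\in S}$ of nonnegative measures on $\rn$, with $|\pi_s|\le1$, that has the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\int_S\pi_s\dd s=m_x$, and $\displaystyle\int_\alpha^\beta(1-|\pi_s|)\dd s\le\nu\big([q_\alpha(x),q_\beta(x)]\big)$ for all $\alpha<\beta$ in $S$.
\item[(b)] For a.e.\ $s$, the measure $\pi_s$ is carried by $\{u=q_s(x)\}$, and $\displaystyle\int g\dd\pi_s\le\frac1{\delta\omega_N\ve^N}$.
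\item[(c)] For a.e.\ $s$, the function $q_s$ is differentiable at $x$, and $\displaystyle\nabla q_s(x)=\int\nabla u\dd\pi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{lip} and the theorems of Rademacher and Fubini, almost every $x$ is a point of differentiability of $q_s$ for a.e.\ $s$. Fix such an $x$.

\medskip
\noindent\textbf{Step 1. The measures $\pi_s$.}
Let $\lambda=u_\#m_x$ and let $(\gamma_t)$ be given by~\eqref{disint} with $m=m_x$. Since $\mu_x=\lambda+\nu$, there is a Borel function $\theta:J\to[0,1]$ with $\lambda=\theta\mu_x$ and $\nu=(1-\theta)\mu_x$. Define
\[
\pi_s\coloneqq\theta(t)\gamma_t\,,\qquad\text{where }t=q_s(x)\,.
\]
On a $\lambda$-null set, $\theta$ vanishes $\mu_x$-a.e. Hence $\theta(t)\gamma_t$ is carried by $\{u=t\}$ for $\mu_x$-a.e.\ $t$, which by~\eqref{law} is the first part of~(b). For a bounded Borel function $\psi$ and $h\in L^1(m_x)$, formulas~\eqref{law} and~\eqref{disint} give
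\begin{equation}\label{cond}
\int_S\psi(q_s(x))\Big(\int h\dd\pi_s\Big)\dd s=\int\psi(t)\Big(\int h\dd\gamma_t\Big)\dd\lambda(t)=\int\psi(u)\,h\dd m_x\,.
\end{equation}
The choice $\psi=1$ gives the first part of~(a). For the second part, let $A=[q_\alpha(x),q_\beta(x)]$. Since $q_s(x)\in A$ for $s\in[\alpha,\beta]$, formula~\eqref{law} yields
\[
\int_\alpha^\beta(1-|\pi_s|)\dd s\le\int_A(1-\theta)\dd\mu_x=\nu(A)\,.
\]
Finally, by~\eqref{nu}, every Borel set $A\subset J$ satisfies
\[
\int_A\theta(t)\Big(\int g\dd\gamma_t\Big)\dd\mu_x(t)=\int_{u^{-1}(A)}g\dd m_x\le\frac{\nu(A)}{\delta\omega_N\ve^N}\le\frac{\mu_x(A)}{\delta\omega_N\ve^N}\,.
\]
So the integrand on the left is at most $(\delta\omega_N\ve^N)^{-1}$ for $\mu_x$-a.e.\ $t$. This completes~(b).

\medskip
\noindent\textbf{Step 2. Proof of (c).}
Let $\psi\in C(\R)$ and let $\Psi$ be a primitive of $\psi$. The function $z\mapsto\int\Psi(u)\dd m_z$ is the convolution of $\Psi(u)\in W^{1,1}_{\rm loc}(\rn)$ with the normalized indicator function of a ball. It is therefore of class $C^1$, with gradient $\int\psi(u)\nabla u\dd m_z$. We differentiate~\eqref{law} at $x$. On the left we may do so under the integral sign, because the difference quotients are bounded by~\eqref{lip}. The result is
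\[
\int_S\psi(q_s(x))\nabla q_s(x)\dd s=\int\psi(u)\nabla u\dd m_x\,.
\]
Consider the integrable function $D(s)\coloneqq\nabla q_s(x)-\int\nabla u\dd\pi_s$. Subtracting~\eqref{cond} with $h=\nabla u$, we get
\begin{equation}\label{orth}
\int_S\psi(q_s(x))D(s)\dd s=0\,.
\end{equation}
Thus the image of the vector measure $D(s)\dd s$ under $s\mapsto q_s(x)$ is zero, and~\eqref{orth} holds for every bounded Borel function $\psi$.

It remains to show that $P(\sigma)\coloneqq\int_0^\sigma D(s)\dd s$ vanishes for every $\sigma\in S$, since then $D=0$ a.e. Let $t=q_\sigma(x)$. By monotonicity, $\{s\in S:q_s(x)=t\}$ is an interval, possibly a point, with endpoints $\sigma_-\le\sigma\le\sigma_+$. Taking for $\psi$ in~\eqref{orth} the indicator functions of $(-\infty,t)$ and $(-\infty,t]$, we find
\[
P(\sigma_-)=P(\sigma_+)=0\,.
\]
On $(\sigma_-,\sigma_+)$ the measure $\pi_s$ does not depend on $s$. Nor does $\nabla q_s(x)$, where it exists: for $s<s'$ in this interval, the function $q_{s'}-q_s$ is nonnegative and vanishes at $x$, so its gradient at $x$ is zero. Hence $P$ is affine on $[\sigma_-,\sigma_+]$, and $P(\sigma)=0$.
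\end{proof}

\section{Approximation with a one-sided boundary condition}\label{sec:onesided}

\begin{proposition}\label{prop}
Let $f$ satisfy~\eqref{H}, and let $u\in W^{1,p}_\vp(\Omega)\cap L^\infty(\Omega)$ have finite energy. Then there is a uniformly bounded sequence of Lipschitz functions $v_n:\rn\to\R$ such that
\[
v_n\le\vp\ \text{ on }\partial\Omega\,,\qquad(v_n,\nabla v_n)\to(u,\nabla u)\ \text{ a.e.\ in }\Omega\,,\qquad\sup_ne[v_n]\in L^1(\Omega)\,.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Choice of the data and the boundary inequality.}
Choose $M>0$ with $|u|\le M$ in $\Omega$ and $|\vp|\le M$ on $\overline\Omega$. Let $\ell$ be a Lipschitz constant of $\vp$, and let $c,\ve_0$ be as in~\eqref{thick}. The function
\[
y\mapsto T_M\Big(\vp(y)-\frac\ell c\dist(y,\Omega)\Big)
\]
equals $\vp$ on $\overline\Omega$ and is Lipschitz with constant $L\coloneqq\ell+\ell/c$. We extend $u$ by this function outside $\Omega$. Then $u\in W^{1,p}_{\rm loc}(\rn)$, $|u|\le M$, and $|\nabla u|\le L$ a.e.\ outside $\Omega$. Put
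\[
g\coloneqq e[u]\ \text{ on }\Omega\cap\{\nabla u\ne0\}\,,\qquad g\coloneqq0\ \text{ elsewhere}\,.
\]
We apply Section~\ref{sec:quant} to $u$ and $g$, with $\delta$ fixed so that $|\nu|=c/3$. From now on,
\[
0<\ve<\ve_0\qquad\text{and}\qquad s\in[\alpha,\beta]\coloneqq[c/2,c]\,.
\]
Since $|\nu|<\alpha<\beta<1$, Lemma~\ref{lem:quant} gives
\begin{equation}\label{squeeze}
q_\alpha^\ve\to u\quad\text{and}\quad q_\beta^\ve\to u\qquad\text{a.e.\ as }\ve\to0\,.
\end{equation}
Let $x\in\partial\Omega$. If $y\in B(x,\ve)$ and $\dist(y,\Omega)\ge c\ve$, then $u(y)\le T_M(\vp(y)-\ell\ve)\le\vp(x)$. By~\eqref{thick}, it follows that $\mu_x([-M,\vp(x)])\ge c\ge s$. In view of~\eqref{inverse}, this means that
\begin{equation}\label{bdry}
q_s^\ve\le\vp\qquad\text{on }\partial\Omega\,.
\end{equation}

\medskip
\noindent\textbf{Step 2. A pointwise bound for the energy density.}
By Lemma~\ref{lem:aux}(ii), there is $K>0$ such that $f(y,t,\xi)+|\xi|^p\le K$ for a.e.\ $y\in\Omega$ and all $|t|\le M$, $|\xi|\le L$. Fix $\ve$ and a point $x\in\Omega$ at which Lemma~\ref{lem:grad} applies. For $|t|\le M$, consider the finite convex function
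\[
F_t(\xi)\coloneqq\big(f^-_{B(x,\ve)}(t,\cdot)\big)^{**}(\xi)+|\xi|^p\,.
\]
It satisfies $F_t(\xi)\le K$ for $|\xi|\le L$. Moreover,
\begin{equation}\label{Fu}
F_{u(y)}(\nabla u(y))\le K+g(y)\qquad\text{for $m_x$-a.e.\ }y\,.
\end{equation}
On $\Omega\cap\{\nabla u\ne0\}$ this follows from Lemma~\ref{lem:aux}(i), and elsewhere from $|\nabla u|\le L$.

By Lemma~\ref{lem:grad}(a), an $m_x$-null set is $\pi_s$-null for a.e.\ $s$. So, for a.e.\ $s$, both~\eqref{Fu} and the equality $u(y)=t\coloneqq q_s(x)$ hold for $\pi_s$-a.e.\ $y$. We use Lemma~\ref{lem:grad}(c) and Jensen's inequality for the single function $F_t$, placing the missing mass $1-|\pi_s|$ at $\xi=0$:
\begin{equation}\label{jensen}
F_t(\nabla q_s(x))\le\int F_t(\nabla u)\dd\pi_s+(1-|\pi_s|)F_t(0)\le K+\int g\dd\pi_s\,.
\end{equation}
Together with Lemma~\ref{lem:grad}(b), estimate~\eqref{lip} and $\ve<1$, this gives
\[
F_t(\nabla q_s(x))+|\nabla q_s(x)|^N\le k_2\ve^{-N}\,,\qquad k_2\coloneqq K+\frac1{\delta\omega_N}+\Big(\frac N\delta\Big)^N\,.
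\]
Since $|\xi|^{\max(p,N)}\le|\xi|^p+|\xi|^N$, the premise of~\eqref{H} holds at $(x,q_s(x),\nabla q_s(x))$ with $k=(M+1,k_2)$. Let $C\coloneqq\max\{1,C_k\}$, which does not depend on $\ve$, $x$ or $s$. From~\eqref{H} and~\eqref{jensen} we conclude that, for a.e.\ $x\in\Omega$ and a.e.\ $s$,
\begin{equation}\label{energy}
e[q_s^\ve](x)\le C\Big(1+K+\int g\dd\pi_s\Big)\,.
\end{equation}

\medskip
\noindent\textbf{Step 3. Convergence on average over $s$.}
We measure the error by
\[
R_\ve(x,s)\coloneqq|\nabla q_s^\ve(x)-\nabla u(x)|+\Big(\frac1C\,e[q_s^\ve](x)-1-K-g(x)\Big)_+\,.
\]
This function is jointly measurable, because $(x,s)\mapsto q_s^\ve(x)$ is Lipschitz. Put $h\coloneqq(\nabla u,g)\in L^1_{\rm loc}(\rn;\rn\times\R)$ and $\|(\xi,r)\|\coloneqq|\xi|+|r|$. By Lemma~\ref{lem:grad}(c) and~\eqref{energy}, for a.e.\ $x\in\Omega$ and a.e.\ $s$,
\[
R_\ve(x,s)\le\Big\|\int h\dd\pi_s-h(x)\Big\|\le\int\|h(y)-h(x)\|\dd\pi_s(y)+(1-|\pi_s|)\,\|h(x)\|\,.
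\]
We first integrate in $s$ at fixed $x$, using Lemma~\ref{lem:grad}(a). The measures $\pi_s$ then disappear, so their dependence on $x$ is irrelevant. Integrating the resulting inequality over $\Omega$, we obtain
\begin{align*}
\int_\Omega\int_\alpha^\beta R_\ve(x,s)\dd s\dd x
&\le\int_\Omega\int\|h(y)-h(x)\|\dd m_x(y)\dd x\\
&\qquad+\int_\Omega\|h(x)\|\,\nu\big([q_\alpha^\ve(x),q_\beta^\ve(x)]\big)\dd x\,.
\end{align*}
As $\ve\to0$, the first term on the right tends to zero by the continuity of translations in $L^1$. The second tends to zero by dominated convergence, in view of~\eqref{squeeze} and the fact that $\nu$ is finite and has no atoms.

\medskip
\noindent\textbf{Step 4. Conclusion.}
By Step~3 and Fubini's theorem, we can choose $\ve_n\to0$ and $s_n\in[\alpha,\beta]$ with $\int_\Omega R_{\ve_n}(x,s_n)\dd x\le2^{-n}$. Then $R\coloneqq\sum_nR_{\ve_n}(\cdot,s_n)$ belongs to $L^1(\Omega)$. Set $v_n\coloneqq q_{s_n}^{\ve_n}$. These functions are Lipschitz, they satisfy $|v_n|\le M$, and $v_n\le\vp$ on $\partial\Omega$ by~\eqref{bdry}. Since $q_\alpha^{\ve_n}\le v_n\le q_\beta^{\ve_n}$, we have $v_n\to u$ a.e.\ by~\eqref{squeeze}. Since $R$ is finite a.e., we also have $\nabla v_n\to\nabla u$ a.e.\ in $\Omega$. Finally, $e[v_n]\le C(1+K+g+R)$ a.e.\ in $\Omega$ for every $n$.
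\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{Step 1. Bounded functions.}
Let $u$ be bounded, which is always the case if $N=1$, and take $(v_n)$ from Proposition~\ref{prop}. The integrand $f(x,-t,-\xi)$ also satisfies~\eqref{H}. We apply the proposition to it, with $-u$ and $-\vp$, and change signs. This gives a sequence $(w_n)$ with the same properties as $(v_n)$, except that $w_n\ge\vp$ on $\partial\Omega$. Define
\[
u_n\coloneqq\max\big\{v_n,\min\{\vp,w_n\}\big\}\,.
\]
These functions are Lipschitz, uniformly bounded on $\Omega$, and equal to $\vp$ on $\partial\Omega$. They converge a.e.\ in $\Omega$ to $\max\{u,\min\{\vp,u\}\}=u$.

By~\eqref{local}, at almost every point of $\Omega$ and for every $n$, the pair $(u_n,\nabla u_n)$ is one of
\[
(v_n,\nabla v_n)\,,\qquad(w_n,\nabla w_n)\,,\qquad(\vp,\nabla\vp)\,.
\]
The first two pairs converge a.e.\ to $(u,\nabla u)$. The third equals $(u,\nabla u)$ a.e.\ on $\{u=\vp\}$. At almost every point of $\{u\ne\vp\}$ it occurs for only finitely many $n$, because $u_n\to u$. Hence $(u_n,\nabla u_n)\to(u,\nabla u)$ a.e.\ in $\Omega$, and
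\[
e[u_n]\le\sup_je[v_j]+\sup_je[w_j]+e[\vp]\,.
\]
The right-hand side is integrable, since $e[\vp]$ is bounded by Lemma~\ref{lem:aux}(ii). As $f$ is continuous in $(t,\xi)$, the dominated convergence theorem gives both convergences in the statement.

\medskip
\noindent\textbf{Step 2. Unbounded functions.}
Let $N>1$. We use the usual truncation, as in~\cite[Section~9.1]{BBCLM}. For $j\ge\max\{t_0,\|\vp\|_{L^\infty(\Omega)}\}$, the function $T_j(u)$ belongs to $W^{1,p}_\vp(\Omega)$, and $T_j(u)\to u$ in $W^{1,p}(\Omega)$ as $j\to\infty$. By~\eqref{local}, the density $f(\cdot,T_j(u),\nabla T_j(u))$ equals $f(\cdot,u,\nabla u)$ a.e.\ on $\{|u|<j\}$. Almost everywhere on $\{|u|\ge j\}$ it equals $f(\cdot,\pm j,0)$, which is at most $a|u|^{p^*/\vartheta'}$ by~\eqref{origin}. The last function is integrable by H\"older's inequality, because $u\in L^{p^*}(\Omega)$. So $T_j(u)$ has finite energy and, by dominated convergence,
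\[
f(\cdot,T_j(u),\nabla T_j(u))\to f(\cdot,u,\nabla u)\qquad\text{in }L^1(\Omega)\,.
\]
We apply Step~1 to each $T_j(u)$ and take a diagonal sequence.
\end{proof}

\appendix
\section{Auxiliaries}

The first assertion below says that the exceptional set in the definition of $f_B^-$ can be chosen independently of $(t,\xi)$. The second is also in~\cite[Appendix~A]{BBCLM}, and we include its short proof for completeness.

\begin{lemma}\label{lem:aux}
Let $f:\Omega\times\R\times\rn\to[0,\infty)$ be a Carath\'eodory function.
\begin{enumerate}
\item[(i)] If $B$ is an open ball that meets $\Omega$, then for a.e.\ $y\in B\cap\Omega$ we have $f_B^-(t,\xi)\le f(y,t,\xi)$ for all $(t,\xi)$.
\item[(ii)] If $f$ satisfies~\eqref{H}, then for every bounded set $Z\subset\R\times\rn$ there is $K_Z$ such that $\sup_Zf(x,\cdot,\cdot)\le K_Z$ for a.e.\ $x\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
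(i) For a rational number $r$ and an open ball $Q\subset\R^{N+1}$ with rational centre and radius, consider the measurable set
\[
A_{Q,r}\coloneqq\Big\{y\in B\cap\Omega:\sup_Qf(y,\cdot,\cdot)<r\Big\}\,.
\]
Remove from $B\cap\Omega$ those of these countably many sets that are null, and also the null set where $f(y,\cdot,\cdot)$ is not continuous. Let $y$ be a remaining point, and let $r>f(y,t,\xi)$ be rational. By continuity, $y\in A_{Q,r}$ for some $Q$ containing $(t,\xi)$. This set must have positive measure, so $f_B^-(t,\xi)\le r$. Now let $r$ decrease to $f(y,t,\xi)$.

(ii) Fix $\ve>\diam\Omega$. Then $f^-_{B(x,\ve)}$ does not depend on $x\in\Omega$. By~(i) it lies below a continuous function, so it is at most some constant $K'$ on $Z$. For $k_1$ and $k_2$ large enough, the premise of~\eqref{H} therefore holds on all of $\Omega\times Z$, and we may take $K_Z=C_k(K'+1)$.
\end{proof}

\end{document}
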